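\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmhard}{Theorem~\ref{thm:hard}}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{problem}{Subset selection problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{Can a subset of nearly maximal magnitude be found efficiently?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magnitude, also called Solow--Polasky diversity, is used to decide which $k$ members of a finite metric space form the most diverse selection. Finding the best selection is NP-hard, and Emmerich, Pereverdieva and Deutz have asked how well it can be approximated, particularly in Euclidean spaces of fixed dimension and in doubling spaces. We show that these two settings have opposite answers. In every fixed Euclidean dimension, local search gives a polynomial-time approximation scheme. In doubling spaces, even those that embed in the real line with bounded distortion, approximation within an exponentially large factor is NP-hard and W[1]-hard.
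\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite metric space. Its \emph{similarity matrix} $Z_X$ has entries $Z_X(x,y)=e^{-d(x,y)}$. When this matrix is invertible, the vector $Z_X^{-1}\one$ is called the \emph{weighting} of $X$, and the number
\[
|X|=\one^\top Z_X^{-1}\one
\]
is its \emph{magnitude} \cite{Leinster}. We call $X$ \emph{positive definite} if $Z_X$ is positive definite; all finite subsets of Euclidean space have this property \cite[Thm.~2.5.3]{Leinster}. For such a space,
\begin{equation}\label{eq:var}
|X|=\max_{w\in\R^X}\big(2\,\one^\top w-w^\top Z_Xw\big).
\end{equation}
In particular, its nonempty subspaces have magnitude between $1$ and $|X|$.

The same quantity was proposed by Solow and Polasky \cite{SP} as a measure of biological diversity. (Their definition includes a scale parameter, which can be absorbed into the metric.) It has since become an objective function in diversity optimization \cite{UBT}, where one must keep a fixed number of candidates from a larger population. This leads to the following task.

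\begin{problem}
Given a finite metric space $X$ and an integer $k\le\#X$, find a $k$-point subspace of $X$ with the greatest magnitude.
\end{problem}

The problem is usually attacked by greedy heuristics \cite{UBT}. The standard guarantee for greedy selection rests on submodularity, which magnitude lacks \cite{AWSGS}. On the real line, and on monotone staircases in taxicab space, dynamic programming gives an exact solution \cite{Emmerich}. On the other hand, Emmerich, Pereverdieva and Deutz proved that the problem is NP-hard for general metric spaces \cite{EPD1}, and then that it is NP-hard in the Euclidean plane \cite{EPD2}.

At the end of \cite{EPD1} they ask about the approximability of the problem, its parameterized complexity, and its behaviour in Euclidean spaces of fixed dimension and in doubling spaces. The reductions in \cite{EPD1,EPD2} do not decide approximability, since every $k$-point subset of their instances has magnitude within a constant factor of $k$. To our knowledge, no approximation guarantee has been proved for subsets of the plane. This paper determines what is possible in both of the settings they name.

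\subsection*{Summary of results}

An algorithm \emph{approximates within a factor $R$} if its output always has at least $1/R$ times the optimal value. Distances and coordinates in the input are rational numbers written in binary. In Section~\ref{sec:hard} we prove the negative result.

\begin{thmhard}
Fix $c\ge1$, and write $N=\#X$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm approximates the subset selection problem within a factor $2^{N^c}$. Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm does so in time $f(k)$ times a polynomial, for any computable $f$. Both statements hold for inputs in which $X$ embeds in $\R$ with distortion at most $10$ and every $k$-point subspace of $X$ is positive definite.
\end{thmhard}

These spaces have uniformly bounded doubling dimension. So a bounded distortion of the real line turns a problem with an exact polynomial-time solution into one with no useful approximation.

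The positive result occupies Sections~\ref{sec:pot} and~\ref{sec:main}. Its proof works for a more general objective. Given a function $g$ on a finite set $X\subset\R^n$, put
\[
M(S)=g_S^\top Z_S^{-1}g_S\qquad(S\subseteq X),
\]
where $g_S$ is the restriction of $g$ to $S$ and $M(\emptyset)=0$. Taking $g=1$ gives $M(S)=|S|$.

\begin{thmmain}
For every $n\ge1$ and $\eps>0$ there is a polynomial-time algorithm which, given a finite set $X\subset\mathbb{Q}^n$, a function $g\colon X\to\mathbb{Q}$ and an integer $k\le\#X$, returns a $k$-point set $S\subseteq X$ with
\[
M(S)\ge(1-\eps)\max_{\#S'=k}M(S').
\]
In particular, the subset selection problem has a polynomial-time approximation scheme in Euclidean space of each fixed dimension.
\end{thmmain}

Nothing is assumed about the diameter of $X$, the spacing of its points, or the signs of the weights. The general objective has a statistical meaning too. Suppose a random field has covariance $e^{-d(x,y)}$, and $g(x)$ is the covariance of its value at $x$ with a quantity to be predicted. Then $M(S)$ is the variance explained by observing the field on $S$. Das and Kempe \cite{DK} solved this selection problem on the line, and Theorem~\ref{thm:main} solves it approximately in every fixed dimension.

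The algorithm is local search. To analyse it, we break the difference between a local and a global optimum into many small exchanges. This strategy comes from work on geometric packing, covering and clustering \cite{CH,MR,CKM,FRS}. In those problems the objective is a sum of local terms, whereas magnitude couples all the points through a matrix inverse. The new ingredient is Proposition~\ref{prop:split}, which splits a signed measure into pieces with boundedly many atoms, at almost no cost in energy.

\subsection*{Open questions}

The exponent in our running time depends on $n$ and $\eps$. It is very large, and we have not tried to reduce it.

\begin{question}
Is there an approximation scheme in $\R^n$ whose exponent is independent of $\eps$? What is possible when $n$ is part of the input?
\end{question}

The spaces used for Theorem~\ref{thm:hard} need not be positive definite as a whole, while Theorem~\ref{thm:main} uses a Sobolev space specific to the Euclidean norm. This leaves an intermediate case.

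\begin{question}
Is there an approximation scheme for positive definite doubling spaces, or at least for subsets of the taxicab plane?
\end{question}

\section{Maximum magnitude is inapproximable in doubling spaces}
\label{sec:hard}

We first encode a graph in a space whose subspaces have only slightly different magnitudes. We then amplify the differences by joining that space to a fixed six-point space, at a distance where the magnitude of the join is about to become infinite. Katsumasa, Roff and Yoshinaga use a join with a small space of anomalous magnitude in this way to produce singularities of limiting magnitude functions \cite[proof of Thm.~2.7]{KRY}.

For spaces $B$ and $B'$ of diameter at most $2\ell$, the \emph{join} $B+_\ell B'$ is their disjoint union, with all distances between $B$ and $B'$ equal to $\ell$.

\begin{lemma}\label{lem:join}
Let $B$ and $B'$ be positive definite, with magnitudes $b$ and $b'$, and put $q=e^{-\ell}$. Then $B+_\ell B'$ is positive definite if and only if $q^2bb'<1$, and in that case
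\[
|B+_\ell B'|=\frac{b+b'-2qbb'}{1-q^2bb'}.
\]
\end{lemma}

\begin{proof}
The Schur complement of $Z_B$ is $Z_{B'}-q^2b\,\one\one^\top$, which gives the criterion. The formula is \cite[Prop.~2.3.13]{Leinster}.
\end{proof}

\begin{example}\label{ex:Y}
Let $t=1/100$, and let $Y$ be the join, at distance $t$, of equilateral triangles of sides $t$ and $2t$. This is a rescaling of Willerton's six-point space \cite[Ex.~2.2.8]{Leinster}. With $p=e^{-t}$, the triangles have magnitudes $3/(1+2p)$ and $3/(1+2p^2)$. Since
\[
(1+2p)(1+2p^2)-9p^2=(1-p)^2(1+4p)>0,
\]
Lemma~\ref{lem:join} shows that $Y$ is positive definite, with $|Y|=6/(1+4p)\in(1.2,1.25)$. Its five-point subspaces have magnitudes
\[
\frac{5-4p}{1+2p-2p^2}\qquad\text{and}\qquad\frac{5-3p}{1+3p-2p^2}.
\]
Hence every proper subspace of $Y$ has magnitude at most $1.05$.
\end{example}

Now let $\mathcal G$ be a graph whose vertices $(i,u)$, with $1\le i\le h$ and $1\le u\le m$, are divided into $h\ge2$ classes according to $i$. We assume that no edge lies within a class. A \emph{transversal} is a set containing one vertex from each class. Deciding whether there is an independent transversal is NP-hard, and is W[1]-hard with parameter $h$; it is the multicoloured clique problem for the complementary graph \cite{FHRV}.

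\begin{lemma}\label{lem:encode}
One can compute in polynomial time a rational metric on the vertices of $\mathcal G$, giving a space $A$, and a rational $\gamma\in(0,1/50)$, with the following properties.
\begin{enumerate}
\item The space $A$ is positive definite, and $|A|\le1.05$.
\item There is a number $a\in[1,1.05]$ such that every independent transversal has magnitude $a$, and every other $h$-point subspace has magnitude at most $a-\gamma$. The first $j$ digits of an approximation to $a$ can be computed in time polynomial in $h$ and $j$.
\item There is a map $A\to(0,1/50)$ that multiplies each distance by a factor in $[1/2,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=1/(100h)$, $\sigma=s^7$ and $\kappa=\sigma2^{-m}/(4hm)$. For distinct vertices, set
\[
d_0\big((i,u),(i',u')\big)=
\begin{cases}
s|i-i'|+\sigma & \text{if } i\ne i',\\
\sigma2^{-\min(u,u')} & \text{if } i=i'.
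\end{cases}
\]
Let $d=d_0-\kappa$ on edges and $d=d_0$ on all other pairs. Each class is ultrametric, and $\kappa$ is less than both $\sigma/2$ and every distance within a class. It follows that $d$ is a metric. The map $(i,u)\mapsto si+\sigma2^{-u}$ proves (3).

Let $T=\{s,2s,\dots,hs\}\subset\R$ and $\theta=\tanh(s/2)\ge s/3$. A finite subset of $\R$ has magnitude $1+\sum\tanh(r/2)$, summed over its consecutive gaps $r$ \cite[Cor.~2.3.4]{Leinster}. So $|T|\le1.005$, and deleting a point of $T$ lowers its magnitude by at least $2\theta-\tanh s\ge\theta^3\ge s^3/27$. The matrix $Z_T^{-1}$ is tridiagonal, and its absolute row sums are at most $1/\theta$. The weighting $w$ of $T$ has entries $(1+\theta)/2$ at the two ends and $\theta$ elsewhere.

Let $P\colon\R^A\to\R^T$ sum the coordinates in each class. The similarity matrix of $d_0$ is $e^{-\sigma}P^\top Z_TP$ plus a block-diagonal matrix with blocks
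\[
\int_0^\sigma e^{-r}\,\big(\,1_{d_0(x,y)\le r}\,\big)_{x,y}\,dr.
\]
The matrix under the integral is that of an equivalence relation, so it is positive semidefinite. For $r<\sigma2^{-m}$ it is the identity. Passing from $d_0$ to $d$ changes the similarity matrix by at most $hm\kappa=\sigma2^{-m}/4$ in operator norm. Therefore $Z_A-e^{-\sigma}P^\top Z_TP$ is positive definite. By \eqref{eq:var}, we have $|A|\le e^\sigma|T|$, which proves (1). In the same way, a subspace that misses a class has magnitude at most $e^\sigma(|T|-s^3/27)$.

Let $Z_*$ be the similarity matrix obtained by adding $\sigma$ to all nonzero distances in $T$. Let $Z'$ be either $Z_*$ or the similarity matrix of a transversal. Then $\|Z'-Z_T\|\le s^6$, so $\|Z'^{-1}\|\le4/s$, and the weighting $w'=Z'^{-1}\one$ satisfies $\|w'-w\|_2\le8s^5$. Thus all entries of $w'$ are at least $s/4$, and their sum is within $s^4$ of $|T|$.

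Write $w_*$ for the weighting of $Z_*$, and $a$ for the sum of its entries. An independent transversal has similarity matrix $Z_*$. For any other transversal, $Z'-Z_*$ has nonnegative entries, at least two of which are at least $\kappa/2$. Hence
\[
a-\one^\top w'=w_*^\top(Z'-Z_*)w'\ge\kappa s^2/16.
\]
An $h$-point set that is not a transversal misses a class, so its magnitude is at most $a-s^3/50$. This proves (2) with $\gamma=\kappa s^2/16$; the bound on $Z_*^{-1}$ shows that $a$ can be computed as claimed.
\end{proof}

\begin{theorem}\label{thm:hard}
Fix $c\ge1$, and write $N=\#X$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm approximates the subset selection problem within a factor $2^{N^c}$. Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm does so in time $f(k)$ times a polynomial, for any computable $f$. Both statements hold for inputs in which $X$ embeds in $\R$ with distortion at most $10$ and every $k$-point subspace of $X$ is positive definite.
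\end{theorem}

\begin{proof}
Take $A$, $a$ and $\gamma$ from Lemma~\ref{lem:encode}, and put $y=|Y|$, $N=hm+6$ and $R=2^{N^c}$. In polynomial time we can find a rational $\ell$ slightly greater than $\frac12\log(ya)$ for which $q=e^{-\ell}$ satisfies
\[
0<1-q^2ya\le\frac{\gamma}{2000R}.
\]
Since $\ell>0.09$, the join $X=Y+_\ell A$ is defined. Set $k=h+6$.

The union of $Y$ with an independent transversal is positive definite, by Lemma~\ref{lem:join}. The numerator in its magnitude is at least $(\sqrt y-\sqrt a)^2>1/250$, so its magnitude is at least $8R/\gamma$.

Consider any other $k$-point subspace $Y'\cup A'$, with $Y'\subseteq Y$ and $A'\subseteq A$. If $Y'$ is empty, it is positive definite with magnitude at most $1.05$. If $Y'=Y$, then $|A'|\le a-\gamma$. In the remaining case, $|Y'|\,|A'|\le1.05^2$. So in the last two cases $|Y'|\,|A'|\le ya(1-\gamma/2)$, and Lemma~\ref{lem:join} shows that the subspace is positive definite with magnitude at most $5/\gamma$.

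An algorithm that approximates within a factor $R$ therefore finds an independent transversal whenever one exists. This proves both hardness statements.

Finally, extend the map in Lemma~\ref{lem:encode}(3) by sending $Y$ to the six points $-\ell-t,\dots,-\ell-6t$. Every distance in $X$ is then multiplied by a factor in $[1/2,5]$.
\end{proof}

\section{Measures and potentials in Euclidean space}
\label{sec:pot}

From now on we work in $\R^n$, and vertical bars denote Euclidean length or absolute value. The letter $C$ stands for constants depending only on $n$; any further dependence is shown by subscripts. Since $\R^n$ embeds isometrically in $\R^{n+1}$, we may assume that $n$ is odd. Put $m=(n+1)/2$.

The Fourier transform of $e^{-|x|}$ is a positive multiple of $(1+|\xi|^2)^{-m}$. So $e^{-|x-y|}$ is the reproducing kernel of the Sobolev space $\HH=H^m(\R^n)$, with a norm of the form
\[
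\|f\|^2=\int|\DD f|^2,\qquad \DD f=(c_\alpha\partial^\alpha f)_{|\alpha|\le m},\qquad c_\alpha>0.
\]
This description of magnitude is due to Meckes \cite{Meckes}. We write $\|\cdot\|_R$ for the $L^2$ norm over a region $R$.

A \emph{measure} will mean a signed measure with finite support. Its \emph{potential} and \emph{energy} are
\[
U\nu=\sum_x\nu(x)e^{-|\cdot-x|},\qquad E(\nu)=\|U\nu\|^2=\sum_{x,y}\nu(x)\nu(y)e^{-|x-y|}.
\]
For $f\in\HH$ we have
\begin{equation}\label{eq:pair}
\nu(f)=\int\DD U\nu\cdot\DD f,\qquad\text{and so}\qquad E(\nu)^{1/2}=\sup_{\|f\|\le1}|\nu(f)|.
\end{equation}
For a function $f$ on any subset of $\R^n$, let $[f]$ be the least constant such that
\[
|f(x)|\le[f]\qquad\text{and}\qquad|f(x)-f(y)|\le[f]\,|x-y|^{1/2}
\]
for all $x,y$. Since $E(\delta_x)=1$ and $E(\delta_x-\delta_y)\le2|x-y|$, every $f\in\HH$ satisfies $[f]\le\sqrt2\,\|f\|$.

As in \eqref{eq:var}, the number $M(S)$ is the maximum of $2\mu(g)-E(\mu)$ over measures supported on $S$. In particular, $M$ is monotone under inclusion. The maximizer $\mu_S$ has energy $M(S)$, and the \emph{residual} $v_S=g-U\mu_S$ vanishes on $S$. Expanding the square gives
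\begin{equation}\label{eq:gain}
M(S')\ge M(S)+2\nu(v_S)-E(\nu)\qquad\text{if $\mu_S+\nu$ is supported on $S'$},
\end{equation}
with equality when $\mu_S+\nu=\mu_{S'}$.

We need four facts. The first bounds weights in terms of energy, and shows that some point can always be deleted cheaply.

\begin{lemma}\label{lem:delete}
There is a constant $C_0\ge1$, depending only on $n$, with the following properties. For a nonempty finite set $S$ and $x\in S$, put $t_x=\min\{1,\dist(x,S\setminus\{x\})\}$.
\begin{enumerate}
\item Every measure $\mu$ on $S$ satisfies $2\sum_xt_x\,\mu(x)^2\le C_0E(\mu)$.
\item There is $x\in S$ with $M(S\setminus\{x\})\ge(1-C_0/\#S)\,M(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open balls $B_x$ of radius $t_x/2$ about the points of $S$ are disjoint. Choose a bump function $\varphi_x$ supported in $B_x$, with $\varphi_x(x)=1$ and $\|\varphi_x\|^2\le Ct_x^{n-2m}=C/t_x$. By \eqref{eq:pair},
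\[
t_x\,\mu(x)^2=t_x\,\mu(\varphi_x)^2\le C\|\DD U\mu\|_{B_x}^2.
\]
Summing proves (1).

For (2), let $\sigma_x=\delta_x-\delta_y$ if $t_x<1$, where $y$ is a nearest neighbour of $x$ in $S$. Otherwise let $\sigma_x=\delta_x$. In both cases $E(\sigma_x)\le2t_x$. Applying \eqref{eq:gain} with $\nu=-\mu_S(x)\sigma_x$ gives $M(S\setminus\{x\})\ge M(S)-2t_x\mu_S(x)^2$. Now average over $x$ and use (1).
\end{proof}

The second is a standard refinement of the H\"older estimate.

\begin{lemma}\label{lem:hardy}
For $f\in\HH$ and $z\in\R^n$, put $o_t(f,z)=t^{-1/2}\sup_{|x-z|\le2t}|f(x)-f(z)|$. Then $\sum_{i\in\mathbb Z}o_{2^i}(f,z)^2\le C\|f\|^2$.
\end{lemma}

\begin{proof}
Let $a_j$ be the $L^2$ norm of $|\xi|^m\hat f$ on the shell $2^j\le|\xi|<2^{j+1}$. By Cauchy--Schwarz, the integral of $|\hat f|$ over this shell is at most $C2^{-j/2}a_j$. Fourier inversion then gives
\[
o_{2^i}(f,z)\le C2^{-i/2}\int\min\{1,2^i|\xi|\}\,|\hat f(\xi)|\,d\xi\le C\sum_j2^{-|i+j|/2}a_j.
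\]
The result follows from Young's inequality for convolution.
\end{proof}

The third counts the places and scales at which a finite set can be told apart from a point. A \emph{dyadic grid} is a translate of the standard family of half-open dyadic cubes of all sizes. We write $\ell(Q)$ for the side length of a cube, and $\Lambda Q$ for the concentric cube with side length $\Lambda\ell(Q)$.

\begin{lemma}\label{lem:count}
For every finite set $B$, every dyadic grid and every $\Lambda\ge1$,
\[
\sum_Q\frac{\diam(B\cap\Lambda Q)}{\ell(Q)}\le C_\Lambda\,\#B,
\]
where the empty set has diameter $0$.
\end{lemma}

\begin{proof}
List $B$ as $b_1,b_2,\dots$, choosing each point as far as possible from its predecessors. Let $t_i$ be the distance from $b_i$ to its predecessors, with $t_1=\infty$. For any $r>0$, each point of $B$ is within $r$ of some $b_i$ with $t_i>r$.

Suppose $D=\diam(B\cap\Lambda Q)>0$. Apply this observation with $r=D/3$ to two points that realize the diameter. We obtain distinct points $b_i$ and $b_{i'}$, say with $i>i'$, such that $D/3<t_i\le|b_i-b_{i'}|\le5D/3$. Charge $Q$ to $b_i$. Both $t_i$ and $\dist(b_i,Q)$ are at most $C_\Lambda\ell(Q)$. So at each scale at most $C_\Lambda$ cubes are charged to $b_i$, each contributing at most $3t_i/\ell(Q)$. Summing over the scales $\ell(Q)\ge t_i/C_\Lambda$ gives at most $C_\Lambda$ for each $i$.
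\end{proof}

The last fact bounds the energy of Whitney's extension.

\begin{lemma}\label{lem:extend}
Let $v$ be a function on a nonempty finite set $B$, with $[v]\le1$. Then $v$ extends to a function $F\in\HH$ with $[F]\le C$ and $\|F\|^2\le C\,\#B$.
\end{lemma}

\begin{proof}
We use the Whitney decomposition of $\R^n\setminus B$ \cite[Ch.~VI, \S1]{Stein}. It consists of dyadic cubes $W$ with $\diam W\le\dist(W,B)\le4\diam W$, and touching cubes have sides within a factor $4$. There is a smooth partition of unity $(\theta_W)$ with $|\partial^\alpha\theta_W|\le C\ell(W)^{-|\alpha|}$ for $|\alpha|\le m$, in which $\theta_W$ is nonzero only on $W$ and the boundedly many cubes touching it.

If $\ell(W)\le1$, let $v_W$ be the value of $v$ at a point of $B$ nearest to $W$. Otherwise let $v_W=0$. Put $F=\sum v_W\theta_W$ off $B$, and $F=v$ on $B$. Then $F$ is constant near each point of $B$, so it is smooth. Also $|F|\le1$, and the support of $F$ has volume at most $C\#B$.

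On a cube with $\ell(W)\le1/4$ we have, for $1\le|\alpha|\le m$ and a suitable $\Lambda=\Lambda(n)$,
\[
|\partial^\alpha F|\le C\ell(W)^{-|\alpha|}\diam(B\cap\Lambda W)^{1/2}.
\]
Since $n-2|\alpha|\ge-1$, this gives $\|\partial^\alpha F\|_W^2\le C\diam(B\cap\Lambda W)/\ell(W)$. There are at most $C\#B$ cubes with $1/4<\ell(W)\le4$, and on these the derivatives are bounded by $C$. On larger cubes $F$ vanishes. Lemma~\ref{lem:count} now gives $\|F\|^2\le C\#B$.

The same estimates give $|\nabla F(x)|\le C\dist(x,B)^{-1/2}$. If $|x-y|\le\frac12\dist(x,B)$, integrate along the segment from $x$ to $y$. Otherwise integrate from $x$ and from $y$ to their nearest points in $B$, and use $[v]\le1$. Either way, $|F(x)-F(y)|\le C|x-y|^{1/2}$.
\end{proof}

\section{Local search nearly maximizes magnitude in Euclidean space}
\label{sec:main}

\begin{theorem}\label{thm:main}
For every $n\ge1$ and $\eps>0$ there is a polynomial-time algorithm which, given a finite set $X\subset\mathbb{Q}^n$, a function $g\colon X\to\mathbb{Q}$ and an integer $k\le\#X$, returns a $k$-point set $S\subseteq X$ with
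\[
M(S)\ge(1-\eps)\max_{\#S'=k}M(S').
\]
In particular, the subset selection problem has a polynomial-time approximation scheme in Euclidean space of each fixed dimension.
\end{theorem}

The proof rests on two propositions. We state them, deduce the theorem, and then prove them in turn. The first says that local search finds a set on which every small change is governed by a single price $\lambda$ per point.

\begin{proposition}\label{prop:search}
Fix $\eps\in(0,1/2)$ and an integer $K\ge1$. There are a constant $k_0$ and a polynomial-time algorithm which, whenever $k\ge k_0$, finds a set $L\subseteq X$ with $\#L\le k$ and the following property. For some $\lambda\in[0,C/k]$ with $\lambda(k-\#L)\le C\eps$, we have
\begin{equation}\label{eq:price}
M(S)-M(L)\le M(L)\big(\lambda(\#S-\#L)+k^{-3/2}\big)
\end{equation}
for all $S\subseteq X$ with $\#(S\triangle L)\le K+1$.
\end{proposition}

The second supplies the changes to which \eqref{eq:price} will be applied.

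\begin{proposition}\label{prop:split}
For every $\eta\in(0,1)$ there is an integer $K=K(n,\eta)$ with the following property. Let $S\subset\R^n$ have $N\ge K$ points, and let $\nu$ be a measure supported on $S$. Then there are a set $B\subseteq S$, disjoint sets $P_1,\dots,P_p\subseteq S$ covering $S\setminus B$, points $z_1,\dots,z_p\in B$ and measures $\nu_1,\dots,\nu_p$ such that:
\begin{enumerate}
\item $\#B\le\eta N$, $p\le\eta N$, and $\#P_i\le K$ for each $i$;
\item $\nu_i$ is supported on $P_i\cup\{z_i\}$, and $\nu_0=\nu-\sum_{i\ge1}\nu_i$ is supported on $B$;
\item $\sum_{i\ge1}E(\nu_i)\le(1+\eta)E(\nu)$;
\item $|\nu_0(v)|\le[v]\sqrt{\eta NE(\nu)}$ for every function $v$ on $S$.
\end{enumerate}
\end{proposition}

No bound on the energy of the remainder $\nu_0$ is asserted. The weaker property (4) will suffice, because local optimality makes the residual H\"older continuous.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
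It is enough to achieve the factor $1-C\eps$ for $\eps<1/2$. Put $\eta=\eps^2$, and take $K$ from Proposition~\ref{prop:split} and $k_0\ge K$ from Proposition~\ref{prop:search}.

By Lemma~\ref{lem:delete}(1), the least eigenvalue of each $Z_S$ is at least $\min_xt_x/C_0$, which is at worst exponentially small in a polynomial of the input size. So $M(S)$ can be computed in polynomial time to any inverse-polynomial relative accuracy. If $k<k_0$, we evaluate all $k$-point subsets. Otherwise we find $L$ by Proposition~\ref{prop:search} and add arbitrary points until it has $k$. Since $M$ is monotone, it remains to compare $M(L)$ with $M(O)$, where $O$ is an optimal $k$-point set.

Let $v=v_L$. Applying \eqref{eq:gain} to the best multiples of $\delta_x$ and of $\delta_x-\delta_y$, we find
\[
M(L\cup\{x\})-M(L)\ge v(x)^2,\qquad M(L\cup\{x,y\})-M(L)\ge\frac{(v(x)-v(y))^2}{2|x-y|}.
\]
Together with \eqref{eq:price}, these inequalities show that
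\begin{equation}\label{eq:holder}
[v]^2\le CM(L)/k\le CM(O)/k.
\end{equation}

Apply Proposition~\ref{prop:split} to $S=L\cup O$ and $\nu=\mu_O-\mu_L$. Here $k\le N\le2k$ and $E(\nu)\le4M(O)$. At a point $x\in P_i\setminus(B\cup O)$ we have $\nu_i(x)=\nu(x)=-\mu_L(x)$. Hence $\mu_L+\nu_i$ is supported on
\[
S_i=\big(L\cup P_i\cup\{z_i\}\big)\setminus\big(P_i\setminus(B\cup O)\big),
\]
a set which differs from $L$ in at most $K+1$ points. The sets $P_i$ are disjoint and cover $S\setminus B$, so
\[
\sum_{i=1}^p(\#S_i-\#L)\le p+\#(O\setminus L)-\#(L\setminus O)+\#B\le k-\#L+4\eta k.
\]
By \eqref{eq:gain} and \eqref{eq:price}, it follows that
\[
\sum_{i=1}^p\big(2\nu_i(v)-E(\nu_i)\big)\le M(L)\big(\lambda(k-\#L)+4\eta k\lambda+pk^{-3/2}\big)\le C\eps M(O).
\]
Finally, the case of equality in \eqref{eq:gain} gives
\begin{align*}
M(O)-M(L)&=2\nu(v)-E(\nu)\\
&=\sum_{i=1}^p\big(2\nu_i(v)-E(\nu_i)\big)+2\nu_0(v)+\Big(\sum_{i=1}^pE(\nu_i)-E(\nu)\Big).
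\end{align*}
The middle term is at most $C\eps M(O)$, by (4) and \eqref{eq:holder}. The last is at most $4\eps^2M(O)$, by (3). Thus $M(L)\ge(1-C\eps)M(O)$.
\end{proof}

The algorithm itself replaces the constraint $\#S\le k$ by a penalty that grows slowly with $\#S$.

\begin{proof}[Proof of Proposition~\ref{prop:search}]
We may assume that $g$ is not identically zero. With $C_0$ as in Lemma~\ref{lem:delete}, put
\[
\psi(s)=\frac{C_0}{\eps k^2}\max\{0,\,s-(1-\eps)k\}^2,\qquad\Phi(S)=M(S)\,e^{-\psi(\#S)}.
\]
Start with a single point at which $g^2$ is largest. Examine all sets differing from the current one in at most $K+1$ points, evaluating $\Phi$ with relative error at most $k^{-2}/100$. Move to one of them if its computed value is larger by a factor $1+k^{-2}/2$, and repeat.

The initial value is $\max g^2$. By the eigenvalue bound from Lemma~\ref{lem:delete}(1), no value exceeds this by more than a factor exponential in a polynomial of the input size. Each move increases $\Phi$ by a factor at least $1+k^{-2}/4$. So the search stops in polynomial time, at a set $L$ with $M(L)>0$ and
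\begin{equation}\label{eq:local}
\Phi(S)\le(1+k^{-2})\,\Phi(L)\qquad\text{whenever }\#(S\triangle L)\le K+1.
\end{equation}

Suppose that $\#L>k$. Deleting a point lowers $\psi$ by at least $\psi'(k)=2C_0/k$. By Lemma~\ref{lem:delete}(2), some deletion therefore multiplies $\Phi$ by at least $(1-C_0/k)(1+2C_0/k)$. For large $k$ this contradicts \eqref{eq:local}. Hence $\#L\le k$.

Put $\lambda=\psi'(\#L)$, so that $0\le\lambda\le2C_0/k$. Since $\lambda=0$ unless $\#L>(1-\eps)k$, we have $\lambda(k-\#L)\le2C_0\eps$. The derivative $\psi'$ has Lipschitz constant $2C_0/(\eps k^2)$. Writing $\Delta=\#S-\#L$, we obtain from \eqref{eq:local} that
\[
\frac{M(S)}{M(L)}\le(1+k^{-2})\exp\Big(\lambda\Delta+\frac{C_0\Delta^2}{\eps k^2}\Big)\le1+\lambda\Delta+\frac{C_{\eps,K}}{k^2}.
\]
For large $k$ this implies \eqref{eq:price}.
\end{proof}

It remains to split a measure. We will cover most of $S$ by disjoint regions, each containing boundedly many points, and multiply $\nu$ by a smooth cutoff function in each region. Most regions are cubes. Where $S$ accumulates around a small cluster across many scales, cubes would be too numerous, and we use annuli instead. The boundaries are placed at random, as in Arora's shifted dissections \cite{Arora}. We also choose the scale of the cubes at random, so that $\nu$ has little energy near that scale.

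\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $\tau$ be a sufficiently small multiple of $\eta$, with the multiple depending only on $n$. We will choose a small $\delta\in(0,1)$ and large integers $T$, $A$, $I$, $K_0$, $K$, in that order. Each depends only on $n$, $\tau$ and its predecessors, and $A\ge1/\tau\ge4$. Write $E=E(\nu)$ and $G=\DD U\nu$, so that
\[
\nu(f)=\int G\cdot\DD f,\qquad\int|G|^2=E.
\]

\medskip
\emph{Step 1: a skeleton.}
For $x\in S$, let $r(x)$ be the least radius of a closed ball about $x$ containing at least $K_0$ points of $S$. Go through these balls in order of increasing radius, keeping each one that is disjoint from those already kept. The centres of the kept balls form a nonempty set $\Gamma\subseteq S$ with $\#\Gamma\le N/K_0$.

Put $\rho(x)=\dist(x,\Gamma)$ for $x\in\R^n$. For $x\in S$ we have $\rho(x)\le2r(x)$. Hence
\begin{equation}\label{eq:few}
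\#\{y\in S:|x-y|<\rho(x)/2\}<K_0\qquad(x\in S).
\end{equation}

\medskip
\emph{Step 2: annuli and cubes.}
Make three independent random choices:
\begin{itemize}
\item an integer $a$, uniform in $\{0,\dots,A-1\}$;
\item an integer $j$, uniform in $\{3,\dots,I+2\}$;
\item a dyadic grid, translated by a uniform vector in $[0,2^h)^n$, where $h$ is a fixed integer with $2^h\ge\diam S$.
\end{itemize}

For $b\in\mathbb Z$ put $r_b=2^{a+bA}$. Call $z\in\Gamma$ \emph{$b$-isolated} if no point of $\Gamma$ has distance from $z$ in the interval $(r_b/2,4r_{b+1})$. For each $b$ with $\delta\notin(r_b,r_{b+1})$, choose a maximal set of $b$-isolated points with mutual distances greater than $r_b/2$. These distances are then at least $4r_{b+1}$. To each chosen $z$ attach the annulus
\[
R=\{x:2r_b<|x-z|<r_{b+1}\}.
\]
We call it \emph{small} if $r_{b+1}\le\delta$, and \emph{large} if $r_b\ge\delta$. On this annulus,
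\begin{equation}\label{eq:ann}
r_b<\tfrac34|x-z|\le\rho(x)\le|x-z|<r_{b+1}.
\end{equation}
It follows that the annuli are pairwise disjoint. Each has two \emph{shells}, namely the sets $\{t<|x-z|<2t\}$ for $t=2r_b$ and $t=r_{b+1}/2$. By \eqref{eq:ann}, the shells lie in
\[
\Omega=\{x:r_b/8\le\rho(x)\le8r_b\text{ for some }b\}.
\]

For $x\notin\Gamma$, let $Q(x)$ be the largest grid cube $Q$ containing $x$ with $\diam Q\le2^{-j}\dist(Q,\Gamma)$. These cubes partition $\R^n\setminus\Gamma$. Since the parent of $Q(x)$ fails the defining inequality,
\begin{equation}\label{eq:cube}
2^{-j-2}\rho(x)<\diam Q(x)\le2^{-j}\rho(x).
\end{equation}
Call a cube \emph{small} if $\ell(Q)\le\delta$, and \emph{large} otherwise. For a function on $Q$, let $\Pi_0$ denote averaging over $Q$. Let $\Pi_T$ denote averaging over each of its dyadic subcubes of side $2^{-T}\ell(Q)$.

\medskip
\emph{Step 3: fixing the random choices.}
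A fixed point $x\notin\Gamma$ lies in $\Omega$ with probability at most $7/A$. Given $j$, the bounds \eqref{eq:cube} allow only two side lengths for $Q(x)$. So a point $x\in S\setminus\Gamma$ lies outside $(1-\tau)Q(x)$ with probability at most $2n\tau$.

Next, for a grid cube $Q'$, let $\Delta_{Q'}G$ be the function supported on $Q'$ that equals, on each child of $Q'$, the average of $G$ over that child minus its average over $Q'$. These functions are orthogonal, and their squared norms sum to at most $E$. On a cube $Q$ of our partition, $\Pi_TG-\Pi_0G$ is the sum of $\Delta_{Q'}G$ over the $Q'\subseteq Q$ with $\ell(Q')>2^{-T}\ell(Q)$. By \eqref{eq:cube}, any such $Q'$ satisfies
\[
2^{-j-T-2}\rho(x)<\diam Q'\le2^{-j}\rho(x)\qquad(x\in Q').
\]
So a given $Q'$ occurs for at most $T+2$ values of $j$.

Applying Markov's inequality to four random variables, we can fix the choices so that
\begin{gather}
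\#(S\cap\Omega)\le\frac{35N}{A},\qquad\#\{x\in S\setminus\Gamma:x\notin(1-\tau)Q(x)\}\le10n\tau N,\label{eq:walls}\\
\|G\|_\Omega^2\le\frac{35E}{A},\qquad\sum_Q\|\Pi_TG-\Pi_0G\|_Q^2\le\frac{5(T+2)E}{I}.\label{eq:window}
\end{gather}
The last sum runs over the cubes of the partition.

\medskip
\emph{Step 4: the regions and their number.}
Let $S'$ consist of the points of $S$ lying in neither $\Gamma$, nor $\Omega$, nor an annulus. Our \emph{regions} are the annuli that meet $S$, together with the cubes $Q(x)$ for $x\in S'$.

Fix $x\in S'$. Since $x\notin\Omega$, there is $b$ with $8r_b<\rho(x)<r_{b+1}/8$. By \eqref{eq:cube}, we have $7r_b<\rho<r_{b+1}/7$ throughout $Q(x)$. Suppose that $Q(x)$ meets an annulus with centre $z$. By \eqref{eq:ann}, the annulus has index $b$, and
\[
8r_b<|x-z|<\tfrac43\cdot\tfrac17r_{b+1}+\tfrac1{64}r_{b+1}.
\]
This puts $x$ in the annulus, which is impossible. So the regions are pairwise disjoint. Each meets $S$, so there are at most $N$ of them.

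We need a better bound for the cubes. Keep $x$ and $b$ as above, and let $z'\in\Gamma$ be nearest to $x$. There are two cases.

If $\delta\in(r_b,r_{b+1})$, then $Q(x)$ lies within distance $2^A\delta$ of $\Gamma$ and has diameter at least $2^{-j-A-2}\delta$. There are at most $C_{A,I}\#\Gamma$ such cubes.

Otherwise $z'$ is not $b$-isolated. For if it were, it would lie within $r_b/2$ of a chosen centre, whose annulus would contain $x$. So some $z''\in\Gamma$ satisfies $r_b/2<|z'-z''|<4r_{b+1}$. Then $z'$ and $z''$ lie in $\Lambda Q(x)$ for $\Lambda=C2^{A+I}$, and $|z'-z''|\ge2^{-A}\ell(Q(x))$. By Lemma~\ref{lem:count}, there are again at most $C_{A,I}\#\Gamma$ such cubes.

Choose $K_0\ge1/\tau$ so large that at most $\tau N$ of the regions are cubes.

By \eqref{eq:few} and \eqref{eq:cube}, each of these cubes contains fewer than $K_0$ points of $S$. The points of $S$ in an annulus can be covered by $C2^{An}$ open balls of radius $r_b/2$ centred at such points. By \eqref{eq:few} and \eqref{eq:ann}, there are at most $C2^{An}K_0$ of them.

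\medskip
\emph{Step 5: the measure carried by one region.}
For each region $R$, choose a smooth function $\chi_R$ with compact support in the interior of $R$ and $0\le\chi_R\le1$, and a base point $z_R$, as follows.
\begin{itemize}
\item For a cube, $\chi_R=1$ on $(1-\tau)R$, and $|\partial^\alpha\chi_R|\le C_\tau\ell(R)^{-|\alpha|}$ for $|\alpha|\le m+1$. The base point is any point of $S\cap R$.
\item For an annulus, $\chi_R=1$ on the part of $R$ outside the two shells, and $|\partial^\alpha\chi_R|\le Ct^{-|\alpha|}$ for $|\alpha|\le m$ on the shell of radius $t$. The base point is the centre.
\end{itemize}
Define a measure supported on $(S\cap R)\cup\{z_R\}$ by
\[
\nu_R(f)=\nu(\chi_R\tilde f),\qquad\text{where }\tilde f=
\begin{cases}
f-f(z_R)&\text{if $R$ is small},\\
f&\text{if $R$ is large}.
\end{cases}
\]
We claim that, for all $f\in\HH$,
\begin{equation}\label{eq:region}
|\nu_R(f)|\le(\|G\|_R+e_R)\,\|\DD f\|_R+e_R\,\omega_R(f),\qquad\text{with }\sum_Re_R^2\le\tau^2E.
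\end{equation}
Here the numbers $e_R\ge0$ do not depend on $f$. We set $\omega_R(f)=[f]$ for a cube and $\omega_R(f)=0$ for a large annulus. For a small annulus we set
\[
\omega_R(f)=(r_{b+1}/\delta)^{1/2}|f(z_R)|+o_{2r_b}(f,z_R)+o_{r_{b+1}/2}(f,z_R).
\]

To prove the claim, put $\kappa=\DD(\chi_R\tilde f)-\chi_R\DD\tilde f$. Its component of order zero vanishes. Its other components are combinations of products $\partial^\alpha\chi_R\,\partial^\beta\tilde f$ with $|\alpha|\ge1$ and $|\alpha|+|\beta|\le m$. We use the interpolation inequality
\begin{equation}\label{eq:interp}
t^{|\beta|}\|\partial^\beta u\|_V\le C\big(\|u\|_V+t^m\|\nabla^mu\|_V\big)\qquad(|\beta|\le m),
\end{equation}
where $V$ is a cube of side $t$ or a shell of radius $t$. It follows by scaling from \cite[Thm.~5.2]{AF}.

Suppose first that $R$ is a cube of side $\ell$. If it is small, then $\|\tilde f\|_R\le C\ell^{(n+1)/2}[f]=C\ell^m[f]$. So \eqref{eq:interp} gives $\|\partial^\beta\tilde f\|_R\le C\ell^{m-|\beta|}(\|\DD f\|_R+[f])$. If it is large, then $\|\partial^\beta\tilde f\|_R\le C\|\DD f\|_R$ and $\ell>\delta$. In both cases,
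\begin{equation}\label{eq:comm}
\|\kappa\|_R+\ell\,\|\nabla\kappa\|_R\le C_{\tau,\delta}\big(\|\DD f\|_R+[f]\big).
\end{equation}
Let $\tilde G$ be obtained from $G$ by subtracting, from each component of positive order, its average over $R$. Then $\|\tilde G\|_R\le\|G\|_R$. Derivatives of $\chi_R\tilde f$ have integral zero, so
\[
\nu_R(f)=\int_R\tilde G\cdot\DD(\chi_R\tilde f)=\int_R\chi_R\,\tilde G\cdot\DD\tilde f+\int_R(G-\Pi_0G)\cdot\kappa.
\]
The vectors $\DD\tilde f$ and $\DD f$ differ only for small cubes, and then only by a multiple of $f(z_R)$ in the component of order zero. So the first integral on the right is at most $\|G\|_R(\|\DD f\|_R+C\delta^{1/2}[f])$ in absolute value. The second equals
\[
\int_R(\Pi_TG-\Pi_0G)\cdot\kappa+\int_RG\cdot(\kappa-\Pi_T\kappa).
\]
Poincar\'e's inequality gives $\|\kappa-\Pi_T\kappa\|_R\le C2^{-T}\ell\|\nabla\kappa\|_R$. By \eqref{eq:comm}, the first inequality in \eqref{eq:region} therefore holds with
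\[
e_R=C\delta^{1/2}\|G\|_R+C_{\tau,\delta}\big(\|\Pi_TG-\Pi_0G\|_R+2^{-T}\|G\|_R\big).
\]

Now suppose that $R$ is an annulus. We write
\[
\nu_R(f)=\int_R\chi_R\,G\cdot\DD\tilde f+\int_RG\cdot\kappa.
\]
The first integral is at most $\|G\|_R\|\DD f\|_R$ in absolute value, plus an extra term $Cr_{b+1}^{1/2}|f(z_R)|\,\|G\|_R$ if $R$ is small. The function $\kappa$ vanishes outside the two shells, which lie in $\Omega$. On a shell $V$ of radius $t$ in a small annulus, $\|\tilde f\|_V\le Ct^mo_t(f,z_R)$. So \eqref{eq:interp} gives $\|\kappa\|_V\le C(\|\DD f\|_V+o_t(f,z_R))$. In a large annulus $t\ge\delta$, so $\|\kappa\|_V\le C_\delta\|\DD f\|_V$. Thus we may take
\[
e_R=C\delta^{1/2}\|G\|_R+C_\delta\|G\|_{R\cap\Omega}.
\]

The regions are disjoint, so \eqref{eq:window} gives
\[
\sum_Re_R^2\le\Big(C\delta+C_{\tau,\delta}\Big(4^{-T}+\frac1A+\frac{T+2}{I}\Big)\Big)E.
\]
Choosing $\delta$, then $T$, $A$ and $I$, makes this at most $\tau^2E$. This proves \eqref{eq:region}.

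\medskip
\emph{Step 6: assembling the pieces.}
We group the regions into batches. Each cube is a batch by itself. For each $z\in\Gamma$, go through the annuli centred at $z$, closing a batch as soon as it contains at least $K_0$ points of $S$. There are at most $N/K_0+\#\Gamma\le2\tau N$ batches of annuli, so the total number $p$ of batches is at most $3\tau N$. Each contains at most $K$ points of $S$, for a suitable $K\le C2^{An}K_0$ with $K\ge K_0$.

For the $i$th batch, let $P_i$ be the set of points of $S$ it contains, let $z_i$ be its common base point, and let $\nu_i$ be the sum of its measures $\nu_R$. Let $B$ consist of $\Gamma$, the two sets counted in \eqref{eq:walls}, and the base points of the cubes. Then $\#B\le C\tau N$, which proves (1).

A point $x\in S\setminus B$ lies in exactly one region $R$. It satisfies $\chi_R(x)=1$ and is not a base point. Hence $\nu_0(x)=0$, which proves (2).

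For (3), let $\|f\|\le1$. The sum of $\omega_R(f)^2$ over any one batch is at most $C$. For a cube this holds because $[f]\le\sqrt2$. For annuli with a common centre it follows from Lemma~\ref{lem:hardy}, together with the bound $\sum r_{b+1}/\delta\le2$ over the small ones. So \eqref{eq:pair}, \eqref{eq:region} and Cauchy--Schwarz give
\[
E(\nu_i)^{1/2}\le\Big(\sum\|G\|_R^2\Big)^{1/2}+C\Big(\sum e_R^2\Big)^{1/2},
\]
with sums over the $i$th batch. Taking the $\ell^2$ norm in $i$ yields $\sum_{i\ge1}E(\nu_i)\le(1+C\tau)^2E$, which proves (3).

For (4), suppose that $[v]\le1$, and let $F$ be the extension of $v|_B$ given by Lemma~\ref{lem:extend}. Then $\|F\|^2\le C\tau N$, and $\omega_R(F)\le C[F]\le C$ for every region. Since $\nu_0$ is supported on $B$,
\[
\nu_0(v)=\nu_0(F)=\nu(F)-\sum_R\nu_R(F).
\]
There are at most $N$ regions, so \eqref{eq:region} and Cauchy--Schwarz give
\[
|\nu_0(v)|\le E^{1/2}\|F\|+(1+\tau)E^{1/2}\|F\|+C\tau E^{1/2}N^{1/2}\le C\sqrt{\tau NE}.
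\]
By the choice of $\tau$, this proves (4).
\end{proof}

\end{document}
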